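\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\renewcommand{\d}{{\rm d}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\title{Constant Scalar Curvature on Connected Sums\\ by the Implicit Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Joyce constructed metrics of constant scalar curvature on the connected
sum of two compact manifolds with scalar curvature $1$, $0$ or $-1$, and
showed that they either have a small neck or crush one of the summands.

We give a short proof which treats all the cases together. The Yamabe
equation on the connected sum is replaced by a pair of equations on the
two closed summands. These have a regular limit as the neck pinches off,
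so the ordinary implicit function theorem solves them, and no operator
has to be inverted on the connected sum. We recover Joyce's estimates,
and his three metrics of scalar curvature $1$ in one conformal class.

\noindent{\bf MSC classifications:} primary 58E11, secondary 53C21.
\end{abstract}

\section{Introduction}
\label{s1}

Take compact Riemannian manifolds $(M_1,g_1)$ and $(M_2,g_2)$ of dimension
$n\ge3$, each with scalar curvature $1$, $0$ or $-1$, and join them
through a very small hole. Joyce \cite{J} wrote down explicit metrics
$g_t$ on $M_1\#M_2$, and proved that a small conformal change makes their
scalar curvature constant. His main results are \cite[Ths.~3.7, 3.8, 3.11,
3.12]{J} for scalar curvature $\pm1$ and \cite[Th.~4.10]{J} for
scalar-flat summands. The remaining combination, $-1$ with $0$, is
outlined in \cite[\S4.5]{J}. (We use the numbering of the arXiv version.)

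In this paper we prove all of these by one argument. We write the
conformal factor as a function $u_1$ on the whole of $M_1$, plus the
Kelvin transform of a function $u_2$ on the whole of $M_2$, and we assign
to each $u_i$ the nonlinear term on its own side of the neck. Then $u_i$
is annihilated by the conformal Laplacian on the far side. Conformal
invariance therefore reduces the linear coupling to a first order
operator on a fixed annulus, and the resulting system is a small
perturbation of a fixed system on fixed Banach spaces.

The earlier proofs known to us depend on inverting the linearized
operator on the degenerating manifold, with uniform control. Joyce does
this with a uniform Sobolev inequality and a long study of the spectrum.
Mazzeo, Pollack and Uhlenbeck \cite{MPU}, in the positive case, argue by
contradiction on a long cylinder. Mazzieri \cite{M1} uses barriers,
weighted norms and a contradiction argument, and treats scalar-flat
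summands separately in \cite{M2}, by means of an approximate
eigenfunction. These steps are all absent here, as is the estimate of the
scalar curvature of $g_t$. The papers \cite{MPU,M1,M2} also allow
noncompact summands or sums along submanifolds, which we do not consider.

Several ideas are borrowed. Exploiting conformal invariance to work on
the summands is familiar from instanton gluing \cite[\S7.2]{DK}.
Splitting an equation into coupled equations, one for each piece, is a
device of Hutchings and Taubes \cite{HT} and of del Pino, Kowalczyk and
Wei \cite{PKW}. Lanza de Cristoforis \cite{La} treats domains with small
holes by passing to fixed spaces and using the implicit function theorem.
Cut-off functions placed at the two ends of the neck appear in the
approximate solutions of \cite{M1}. The model metrics and their scalings
are Joyce's. Our contribution is the system \eqref{system} and its use in
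every case.

After some background, \S\ref{s2} describes the conformal classes and the
model metrics. The existence theorem is proved in \S\ref{s3}, and Joyce's
theorems are read off from it, with one constant corrected. Like those
theorems, \S\ref{s3} assumes conformal flatness near the gluing points.
In \S\ref{s4} we remove this assumption for scalar curvature $\pm1$, as
sketched in \cite[\S3.4]{J}. We do not pursue the informal remarks of
\cite[\S4.6]{J} on removing it in the scalar-flat cases.

\subsection{Analytic preliminaries}
\label{s11}

We write $L^q_k$ for Sobolev spaces and take the Laplacian $\De$ to be
nonnegative. The letter $C$ denotes constants independent of the size of
the neck. We use standard elliptic theory on a fixed compact manifold
\cite{Au,GT}. In particular $\De:L^q_2\to L^q$ is Fredholm of index zero
for $1<q<\infty$, and $L^q_2$ embeds compactly in $C^1$ for $q>n$. From
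now on $q=3n/2$, so that $n/q=2/3$. Here is the form of the implicit
function theorem that we need.

\begin{lem}\label{ift}
Let $\Phi_\la$, for $\la\ge0$, be $C^1$ maps from a ball about $u^0$ in a
Banach space to another Banach space. Suppose that $\Phi_0(u^0)=0$, that
$P=D\Phi_0(u^0)$ is invertible, and that $\Phi_\la\to\Phi_0$ and
$D\Phi_\la\to D\Phi_0$ uniformly as $\la\to0$. Then for small $\la$ the
map $\Phi_\la$ has a zero $u$ with $\nm{u-u^0}\le C\nm{\Phi_\la(u^0)}$.
\end{lem}

\begin{proof}
On a smaller fixed ball, and for small $\la$, the map
$u\mapsto u-P^{-1}\Phi_\la(u)$ has derivative of norm at most $\frac12$.
So it is a contraction of the closed ball of radius
$2\nm{P^{-1}\Phi_\la(u^0)}$ about $u^0$.
\end{proof}

\subsection{The conformal Laplacian and its Green's function}
\label{s12}

With $\omega_{n-1}$ the volume of the unit sphere in $\mathbb R^n$, put
\[
a=\frac{4(n-1)}{n-2},\qquad p=\frac{2n}{n-2},\qquad b=p-2,\qquad
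c=a(n-2)\omega_{n-1}.
\]
The {\it conformal Laplacian} of a metric $g$ with scalar curvature $S$
is $L_g=a\De+S$. If $\tilde g=\psi^{p-2}g$, then
\begin{equation}\label{cov}
L_g(\psi f)=\psi^{p-1}L_{\tilde g}f,
\end{equation}
and so $\tilde g$ has scalar curvature $\psi^{1-p}L_g\psi$; see
\cite{LP}. The Euclidean metric $h$ satisfies $L_h|x|^{2-n}=c\,\delta_0$.

Throughout, $i$ is $1$ or $2$ and $j$ is the other index. The manifold
$(M_i,g_i)$ is compact and connected, with scalar curvature
$S_i\in\{1,0,-1\}$, volume $V_i$ and conformal Laplacian $L_i$. Until
\S\ref{s4} we assume that there are coordinates $x_i$ centred at a point
$m_i\in M_i$, defined for $|x_i|\le3\rho<1$, in which
\[
g_i=\psi_i^{p-2}h,\qquad \psi_i(m_i)=1.
\]
Let $r_i$ equal $|x_i|$ on this ball and $3\rho$ outside it. Fix a smooth
$\chi_i:M_i\to[0,1]$, equal to $1$ for $r_i\le\rho$ and $0$ for
$r_i\ge2\rho$. The commutator $[L_i,\chi_i]$ is a first order operator
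supported in $\rho\le r_i\le2\rho$. By \eqref{cov},
\begin{equation}\label{E}
L_i\bigl(\chi_ir_i^{2-n}/\psi_i\bigr)=c\,\delta_{m_i}+E_i,
\quad\text{where}\quad E_i=[L_i,\chi_i]\bigl(r_i^{2-n}/\psi_i\bigr).
\end{equation}
If $S_i=0$, integrating this gives $\int_{M_i}E_i\,\d V=-c$.

If $S_2=1$, let $w\in C^\infty(M_2)$ solve $L_2w=-E_2$. Then
$G=\chi_2r_2^{2-n}/\psi_2+w$ satisfies $L_2G=c\,\delta_{m_2}$, and is
positive by the maximum principle. The scalar-flat metric $G^{p-2}g_2$ is
the {\it stereographic projection} of $M_2$. For $r_2\le\rho$ set
\[
\xi=r_2^{n-2}\psi_2G=1+r_2^{n-2}\psi_2w,\qquad\text{and put}\quad\mu=w(m_2).
\]
In the inverted coordinates $x_2/r_2^2$ the stereographic projection is
$\xi^{p-2}h$, so $\mu$ is the mass coefficient of \cite[\S1.3]{J}.

\section{Glued metrics on connected sums}
\label{s2}

\subsection{The conformal connected sum}
\label{s21}

For small $\la>0$, delete $\{r_i\le\la/3\rho\}$ from $M_i$ and identify
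the annuli $\{\la/3\rho<r_i<3\rho\}$ by $x_2=\la x_1/r_1^2$. This gives a
conformal manifold $M_\la\cong M_1\#M_2$. We call the common annulus the
{\it neck}. On it $r_1r_2=\la$.

Choose $\ep_1\le\ep_2\le\rho$ with $\ep_1\ep_2=\la$, and put
$\ka_i=\ep_i^{n-2}$. Then $M_\la$ is the union of the sets
$N_i=\{r_i\ge\ep_i\}\subset M_i$, which meet along a sphere. We extend
$\chi_i$ to $M_\la$ by making it $1$ on $N_j$. On the neck we have
\begin{equation}\label{theta}
\ep_j^{-2}g_j=\theta_i^{p-2}\,\ep_i^{-2}g_i,\quad\text{where}\quad
\theta_i=(\ep_i/r_i)^{n-2}\psi_j/\psi_i,\quad\theta_1\theta_2=1.
\end{equation}

We write $f=O'(\sigma)$ on $N_i$ to mean
$|f|+r_i|\d f|_{g_i}\le C\sigma$. Such bounds may be multiplied. On the
neck they mean the same for $i=1$ and $i=2$, since the inversion is an
isometry of $r^{-2}h$. Note that $\theta_i=O'((\ep_i/r_i)^{n-2})$ on the
part of the neck in~$N_i$.

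\subsection{Five ways of combining the summands}
\label{s22}

The following table prescribes the radii $\ep_i$, and the scalar
curvature $\nu$ to be achieved. Up to exchanging the summands it contains
every pair $(S_1,S_2)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{case}&(S_1,S_2)&\text{radii}&\nu\\ \hline
\text{(a)}&(1,1)\text{ or }(-1,-1)&\ep_1=\ep_2&S_1\\
\text{(b)}&(1,1)\text{ or }(-1,1)&\ep_2=\rho&S_1\\
\text{(c)}&(0,1)&\ep_2=\rho&-c\mu\la^{n-2}/V_1\\
\text{(d)}&(0,0)&\ep_1=\ep_2&-c\ep_1^{n-2}/V_1\\
\text{(e)}&(-1,0)&\ep_1^2=c\ep_2^n/V_2&-1
\end{array}
\]
In (b) and (c) we say that $M_2$ is {\it crushed}. On every uncrushed
summand $\ep_i\to0$ as $\la\to0$, and we let $\eta$ be the largest such
$\ep_i$. We make the same three assumptions as Joyce.
\begin{itemize}
\item If $S_i=1$ and $M_i$ is uncrushed, then $b$ is not an eigenvalue of
$a\De$ on $M_i$.
\item In (c), $\mu\ne0$. (Joyce gets this from the positive mass theorem
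where that applies, and assumes it otherwise.)
\item In (d), $V_1=V_2$. This can be arranged by rescaling $g_2$.
\end{itemize}

Our model metric on $N_i$ is $(\ep_1/\ep_i)^2W_i^{p-2}g_i$, where
\begin{align*}
W_i&=1+\chi_i(\ep_i/r_i)^{n-2}&&\text{in (a), (d), (e)},\\
W_1&=1+\chi_1(\xi-1),\qquad W_2=\ka_2G&&\text{in (b), (c)}.
\end{align*}
The first line describes a small Schwarzschild neck. The second describes
$M_1$ with the shrunken stereographic projection $\la^2G^{p-2}g_2$
inserted at $m_1$. In each case $W_i=O'(1)$ and $W_i\ge C^{-1}$ on $N_i$.

\subsection{Joyce's metrics $g_t$}
\label{s23}

Joyce's metrics in cases (a)--(d) are these models, with a different
cut-off. On the uncrushed summands he chooses coordinates with
$\d\psi_i(m_i)=0$, and a function $\beta$ of $\log r_i/\log t$ which is
$0$ for $r_i\le R_0$ and $1$ for $r_i\ge R_1$, so that $\beta=O'(1)$. Then
\[
g_t=(\ep_1/\ep_i)^2Z_i^{p-2}g_i\ \text{ on }N_i,\qquad
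Z_i=\begin{cases}\beta+(1-\beta)W_i/\psi_i&\text{if $M_i$ is uncrushed,}\\
W_i&\text{if $M_i$ is crushed.}\end{cases}
\]
The parameters are $\ep_1=t^6$ in (a) and $\la=t^6$ in (b), with $R_0=t^2$
and $R_1=t$. They are $\la=t$ in (c) and $\ep_1=t$ in (d), with
$R_0=t^{(n-2)/n}$ and $R_1=t^{2k/(n+2)}$ for a fixed $k$ such that
$\frac{n-2}{n+1}<\frac{2k}{n+2}<\frac{n-2}n$. (Joyce's Green's function
is $G/c$. This multiplies $\la$ by a constant in (b) and (c), which
affects no estimate, and his $\mu t^{n-2}$ is our $\mu\la^{n-2}$.)

On an uncrushed summand,
\[
Z_i-W_i=\beta(1-W_i)+(1-\beta)W_i(\psi_i^{-1}-1)
=O'\bigl((\ep_1/R_0)^{n-2}+R_1^2\bigr).
\]
Since $2(n-2)/(n+1)\ge\frac12$, it follows that
\begin{equation}\label{ZW}
Z_i=W_i+O'(t^2)\ \text{ in (a), (b)},\qquad
Z_i=W_i+O'(t^{1/2})\ \text{ in (c), (d)}.
\end{equation}

\section{Existence results}
\label{s3}

\subsection{A pair of equations on the summands}
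\label{s31}

Let $X=L^q_2(M_1)\oplus L^q_2(M_2)$, with norm $\nm{\cdot}$. This space
does not depend on $\la$, and $\nm u$ controls the $C^1$ norms of the
components of $u=(u_1,u_2)\in X$. On the part of $M_\la$ coming from
$M_i$, define
\[
U_i=\chi_ju_i+\chi_i\theta_iu_j.
\]
Then $U_1=\theta_1U_2$ on the neck, and $U_i=u_i+\chi_i\theta_iu_j$ on
$N_i$. If the $U_i$ are positive, \eqref{theta} shows that the formula
\begin{equation}\label{metric}
\tilde g=(\ep_1/\ep_i)^2U_i^{p-2}g_i
\end{equation}
defines one metric in the conformal class of $M_\la$. It has scalar
curvature $\nu$ when $L_iU_i=\nu_iU_i^{p-1}$ on each $N_i$, where
$\nu_i=(\ep_1/\ep_i)^2\nu$.

Define $A_i,B_i:X\to L^q(M_i)$ by
\[
A_i(u)=\begin{cases}|U_i|^{p-1}&\text{on }N_i,\\0&\text{elsewhere,}\end{cases}
\qquad B_i(u)=[L_i,\chi_i]\bigl(r_i^{2-n}\psi_ju_j/\psi_i\bigr).
\]
Our system is
\begin{equation}\label{system}
L_iu_i-\nu_iA_i(u)+\ka_iB_i(u)=0\quad\text{on }M_i,\qquad i=1,2.
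\end{equation}

\begin{lem}\label{reduce}
If $u\in X$ solves \eqref{system} and $U_i>0$ on $N_i$ for $i=1,2$, then
$\tilde g$ is smooth and has scalar curvature $\nu$.
\end{lem}

\begin{proof}
Both $A_j(u)$ and $B_j(u)$ vanish for $r_j<\ep_j$, so $L_ju_j=0$ there.
By \eqref{cov} and \eqref{theta}, $L_i(\theta_iu_j)=0$ on the part of the
neck inside $N_i$. Hence, almost everywhere on $N_i$,
\[
L_iU_i=L_iu_i+[L_i,\chi_i](\theta_iu_j)=L_iu_i+\ka_iB_i(u)=\nu_iU_i^{p-1}.
\]
Thus the conformal factor of $\tilde g$, relative to a smooth metric in
the class, is a positive $L^q_2$ solution of the Yamabe equation on all of
$M_\la$. It is $C^1$, and so it is smooth by elliptic regularity.
\end{proof}

\subsection{The limit as the neck pinches off}
\label{s32}

\begin{lem}\label{limit}
The following hold uniformly for $u$ in a bounded subset of $X$.
\begin{itemize}
\item[\rm(i)] The linear map $B_i$ satisfies
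$\nm{B_i(u)-u_j(m_j)E_i}_{L^q}\le C\la\nm u$.
\item[\rm(ii)] The map $A_i$ is $C^1$, with bounded value and derivative,
and
\[
\bigl\Vert A_i(u)-|u_i|^{p-1}\bigr\Vert_{L^q}\le C\ep_i^{2/3}.
\]
As $\ep_i\to0$, its derivative converges in norm to that of
$u\mapsto|u_i|^{p-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Where $\rho\le r_i\le2\rho$ we have $r_j\le\la/\rho$, so that
$\psi_ju_j-u_j(m_j)=O'(\la\nm u)$. As $[L_i,\chi_i]$ has order one, this
proves (i).

For (ii), regard $U_i|_{N_i}$ as a function $T(u)$ on $M_i$, zero outside
$N_i$. Then $T$ is linear and
\[
|T(u)-u_i|\le C\nm u\,s,\qquad\text{where}\quad s=\min(1,\ep_i/r_i).
\]
Since $q>n$, we have $\nm s_{L^q}\le C\ep_i^{n/q}=C\ep_i^{2/3}$. Now
$A_i(u)=f(T(u))$ with $f(y)=|y|^{p-1}$, and $f'$ is locally H\"older with
exponent $\gamma=\min(1,p-2)$. So $A_i$ is $C^1$ with bounded value and
derivative, and
\[
|A_i(u)-f(u_i)|\le Cs,\qquad
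|DA_i(u)v-f'(u_i)v_i|\le Cs^\gamma\nm v.
\]
Take $L^q$ norms, noting that $\nm{s^\gamma}_{L^q}\to0$ as $\ep_i\to0$.
\end{proof}

\subsection{Constant scalar curvature in all five cases}
\label{s33}

\begin{thm}\label{main}
In each of the cases {\rm(a)--(e)} of \S\ref{s22}, for all small $\la$,
the conformal class of $M_\la$ contains a smooth metric $\tilde g$ with
scalar curvature $\nu$, of the form
\[
\tilde g=(\ep_1/\ep_i)^2U_i^{p-2}g_i\ \text{ on }N_i,\qquad
U_i=W_i+O'(\eta^{2/3}).
\]
\end{thm}

\begin{proof}
Let $u^0=(1,\ka_2w)$ if $M_2$ is crushed, and $u^0=(1,1)$ otherwise. This
is independent of $\la$. We define $\Phi_\la:X\to L^q(M_1)\oplus L^q(M_2)$
and its limit $\Phi_0$ one component at a time. There are three kinds of
summand.

\smallskip
{\it $M_i$ is uncrushed and $S_i=\pm1$.} Here $\nu_i=S_i$ and
$\ep_i\to0$. Let $\Phi_{\la,i}$ be the left side of \eqref{system}. Its
limit is
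\[
\Phi_{0,i}(u)=L_iu_i-S_i|u_i|^{p-1}.
\]

{\it $M_2$ is crushed.} Here $\ka_2$ is fixed and $\nu_2=O(\la^2)$. Again
let $\Phi_{\la,2}$ be the left side of \eqref{system}. Its limit is
\[
\Phi_{0,2}(u)=L_2u_2+\ka_2u_1(m_1)E_2.
\]

{\it $S_i=0$.} Here $\ep_i\to0$, and the table says precisely that
$\nu_i=-\ka_iD_i$, where $D_i=c\,u^0_j(m_j)/V_i$. So \eqref{system} reads
$a\De u_i+\ka_iF_i=0$, with $F_i=D_iA_i+B_i$. Denoting averages over
$M_i$ by a bar, put
\[
\Phi_{\la,i}(u)=a\De u_i+\ka_iF_i(u)+\overline{F_i(u)}.
\]
If this vanishes, then averaging gives $\overline{F_i(u)}=0$, and
\eqref{system} follows. As $\overline{E_i}=-c/V_i$, the limit is
\[
\Phi_{0,i}(u)=a\De u_i+\frac c{V_i}
\Bigl(u_j^0(m_j)\,\overline{|u_i|^{p-1}}-u_j(m_j)\Bigr).
\]

In every case $\Phi_0(u^0)=0$. By Lemma \ref{limit}, $\Phi_\la\to\Phi_0$
in $C^1$ uniformly on bounded sets, and $\Phi_\la(u^0)$ has norm at most
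$C\eta^{2/3}$.

The derivative $P=D\Phi_0(u^0)$ is $a\De\oplus a\De$ plus a compact
operator, so it is invertible if it is injective. Suppose $Pv=0$. On the
first kind of summand $(a\De-bS_i)v_i=0$, so $v_i=0$. On the second kind
$v_2=v_1(m_1)\ka_2w$. On the third kind $\De v_i$ is constant, so it is
zero, $v_i$ is constant, and
\[
(p-1)\,u_j^0(m_j)\,v_i=v_j(m_j).
\]
This gives $v=0$ at once in (a), (b) and (e). In (c) it gives
$(p-2)\ka_2\mu v_1=0$, and in (d) it gives $(p-1)^2v_1=v_1$. So $v=0$ in
these cases too.

Lemma \ref{ift} now provides a solution $u$ of \eqref{system} with
$\nm{u-u^0}\le C\eta^{2/3}$. Let $U_i^0$ be formed from $u^0$. Since
$\chi_i\theta_i=O'(1)$, we have $U_i=U_i^0+O'(\eta^{2/3})$ on $N_i$. It
remains to compare $U_i^0$ with $W_i$. In (a), (d) and (e),
\[
U_i^0-W_i=\chi_i(\ep_i/r_i)^{n-2}(\psi_j/\psi_i-1)
=O'\bigl((\ep_i/r_i)(r_i+r_j)\bigr)=O'(\eta).
\]
In (b) and (c),
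\begin{align*}
U_1^0-W_1&=\chi_1(\xi-1)(\psi_1^{-1}-1)=O'(r_2r_1)=O'(\la),\\
U_2^0-W_2&=\chi_2\ka_2r_2^{2-n}(\psi_1-1)/\psi_2=O'(\la).
\end{align*}
Hence $U_i=W_i+O'(\eta^{2/3})$. In particular $U_i>0$ for small $\la$, and
Lemma \ref{reduce} applies.
\end{proof}

\subsection{Joyce's theorems}
\label{s34}

\begin{thm}\label{joyce}
Let $g_t$ be one of the families of \S\ref{s23}. For small $t$ there is a
smooth function $\phi>-1$ such that $(1+\phi)^{p-2}g_t$ has the scalar
curvature $\nu$ given in \S\ref{s22}, and, with norms taken using $g_t$,
\[
\nm\phi_{C^0}+\nm\phi_{L^2_1}\le
\begin{cases}Ct^2&\text{in cases {\rm(a), (b)},}\\
Ct^{1/2}&\text{in cases {\rm(c), (d)}.}\end{cases}
\]
\end{thm}

\begin{proof}
Take $1+\phi=U_i/Z_i$ on $N_i$. We have $\eta^{2/3}\le Ct^4$ in (a), (b)
and $\eta^{2/3}\le Ct^{2/3}$ in (c), (d). So Theorem \ref{main} and
\eqref{ZW} give $\phi=O'(t^2)$ and $\phi=O'(t^{1/2})$ respectively. On
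$N_i$, the metric $g_t$ is uniformly equivalent to $(\ep_1/\ep_i)^2g_i$,
and the constant factor $(\ep_1/\ep_i)^2\le1$ can only decrease $L^2_1$
norms. The result follows because $1/r_i\in L^2(M_i)$ for $n\ge3$.
\end{proof}

Case (a) is \cite[Ths.~3.8, 3.12]{J}, and case (b) is \cite[Ths.~3.7,
3.11]{J}. Cases (c) and (d) give \cite[Th.~4.10]{J}, whose bound is
$Ct^\alpha$ with
\[
\alpha=\min\Bigl(\frac2n,\frac{2k(n+1)}{n+2}-(n-2)\Bigr)
\le\min\Bigl(\frac2n,\frac{n-2}n\Bigr)\le\frac12.
\]
That theorem is printed with $(n-2)\omega_{n-1}$ in place of
$c=a(n-2)\omega_{n-1}$. The factor $a$ is dropped in the first formula of
the proof of \cite[Lem.~4.2]{J}, and it has to be restored. Indeed, a
conformal class contains at most one metric with a given negative
constant scalar curvature, and for the printed value this metric is
$a\tilde g$.

In case (e), write $t=\ep_1$ for the radius of the neck. Then Theorem
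\ref{main} shows that $g_2$ is shrunk by a constant times $t^{2(n-2)/n}$,
which is the behaviour described in \cite[\S4.5]{J}.

\begin{cor}
Suppose $S_1=S_2=1$, and $b$ is an eigenvalue of $a\De$ on neither
summand. Then for small $\la$ the conformal class of $M_\la$ contains
three different metrics with scalar curvature $1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} in case (a), in case (b), and in case (b) with
the summands exchanged. On the two regions $r_i\ge\rho$ the resulting
metrics converge to $(g_1,g_2)$, $(g_1,0)$ and $(0,g_2)$.
\end{proof}

\section{Conformally curved metrics}
\label{s4}

We now drop conformal flatness in cases (a) and (b). Nothing above
depends on this section.

\subsection{The glued metrics}
\label{s41}

For a function or tensor $f$ in coordinates, put
$[f]=|f|+r|\partial f|+r^2|\partial^2f|$, and write $f=O''(\sigma)$ if
$[f]\le C\sigma$. For functions on the neck, the two versions of $[f]$
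are comparable. Let $x_i$ be normal coordinates, so that
$g_i=h+O''(r_i^2)$, and glue by the same inversion as before.

In case (b), let $L_2G=c\,\delta_{m_2}$. Then
$\xi=r_2^{n-2}G=1+O''(r_2)$. To see this, note that
$L_2(\chi_2r_2^{2-n})-c\,\delta_{m_2}=O'(r_2^{2-n})$. The kernel of
$L_2^{-1}$ is bounded by $C\,{\rm dist}^{2-n}$, so
$G-\chi_2r_2^{2-n}=O(r_2^{3-n})$, and Schauder estimates on annuli bound
the derivatives.

Following \cite[\S3.4]{J}, with $\beta$ changing between $t^2$ and $t$ as
before, define
\begin{align*}
g_t&=\beta g_i+(1-\beta)\bigl(1+(t^6/r_i)^{n-2}\bigr)^{p-2}h
\ \text{ for $r_i\ge t^6$},&\la&=t^{12}&&\text{in (a)},\\
g_t&=\beta g_1+(1-\beta)\la^2G^{p-2}g_2,\quad\beta=\beta(r_1),
&\la&=t^6&&\text{in (b)}.
\end{align*}

This time we cut at $\ep_1=\ep_2=\ep=\sqrt\la\le t^3$ in both cases, and
put $\theta_i=(\ep/r_i)^{n-2}$. Write $g_t=Z_i^{p-2}k_i$ on $N_i$, where
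\[
Z_i=1+(1-\beta)\theta_i\ \text{ in (a)},\qquad
Z_1=1+(1-\beta)(\xi-1),\quad Z_2=\ep^{n-2}G\ \text{ in (b)}.
\]
Then $k_2=\theta_1^{p-2}k_1$ near the dividing sphere, and $k_2=g_2$ in
(b). Also
\begin{equation}\label{k}
k_i=g_i\ \text{ for }r_i\ge t,\qquad
k_i=h+O''(r_i^2)\ \text{ for }\ep\le r_i\le t.
\end{equation}
In (a) this holds because $k_i=h$ for $r_i\le t^2$, and
$\theta_i\le r_i^2$ for $r_i\ge t^2$. In (b) it holds because
$\la^2G^{p-2}g_2=\xi^{p-2}(h+O''(r_2^2))$ in the coordinates $x_1$, where
$r_2\le r_1$ on $N_1$, and $r_2\le r_1^2$ for $r_1\ge t^2$.

\subsection{Existence of constant scalar curvature metrics}
\label{s42}

\begin{thm}\label{curved}
For these metrics, under the eigenvalue assumption of \S\ref{s22} and for
small $t$, there is a smooth $\phi>-1$ such that $(1+\phi)^{p-2}g_t$ has
scalar curvature $\nu=S_1$, and $\nm\phi_{L^2_1}\le Ct^2$.
\end{thm}

\begin{proof}
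Define $U_i$ and $A_i$ as in \S\ref{s31}. We seek the metric
$U_i^{p-2}k_i$, so that $1+\phi=U_i/Z_i$. Replace \eqref{system} by
\begin{equation}\label{system2}
L_iu_i-\nu A_i(u)+Q_i(u)+R_i(u)=0,
\end{equation}
where $Q_i$ and $R_i$ vanish outside $N_i$, and on $N_i$
\[
Q_i(u)=(L_{k_i}-L_i)u_i,\qquad
R_i(u)=L_{k_i}(\chi_i\theta_iu_j)-\chi_i\theta_i^{p-1}L_ju_j.
\]
As in Lemma \ref{reduce}, a solution has $L_ju_j=0$ for $r_j<\ep$. So
$L_{k_i}U_i=\nu|U_i|^{p-1}$ on $N_i$, and we obtain the required metric
provided the $U_i$ are positive.

\smallskip
{\it Solving the system.} If $k=h+O''(r^2)$, then $|(L_k-L_h)f|\le C[f]$.
By \eqref{k}, $Q_i(u)$ is supported in $r_i\le t$, with
$\nm{Q_i(u)}_{L^q}\le Ct^{2/3}\nm u$. Since
$L_h(\theta_iu_j)=\theta_i^{p-1}L_hu_j$, we have
\[
R_i(u)=(L_{k_i}-L_h)(\chi_i\theta_iu_j)+[L_h,\chi_i](\theta_iu_j)
+\chi_i\theta_i^{p-1}(L_h-L_j)u_j,
\]
and so $|R_i(u)|\le C(\ep/r_i)[u_j]$. The first two terms of $[u_j]$ are
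at most $C\nm u$. For the third, use $\d x_i=(r_i/r_j)^n\d x_j$ and
$(\ep/r_i)^qr_j^{2q}(r_i/r_j)^n\le\ep^n$. This gives
$\nm{R_i(u)}_{L^q}\le C\ep^{2/3}\nm u\le Ct^2\nm u$.

By these bounds and Lemma \ref{limit}(ii), the system \eqref{system2}
converges in $C^1$ to the uncoupled system $L_iu_i-\nu|u_i|^{p-1}=0$.
This has the solution $u^0=(1,1)$ in (a), and $u^0=(1,0)$ in (b). The
linearization $P_i$ is $a\De-b\nu$ if $u_i^0=1$ and $L_2$ if $u^0_2=0$,
and is invertible. So Lemma \ref{ift} gives a solution $u=u^0+v$ with
$\nm v\le Ct^{2/3}$.

To improve this, write \eqref{system2} as
\[
P_iv_i=-Q_i(u)-R_i(u)+\nu\bigl(A_i(u)-|u_i|^{p-1}\bigr)+o(1)\,v_i,
\]
where $o(1)$ is a function tending uniformly to zero. The middle two
terms are $O(t^2)$ in $L^q$. The first is $O(t^2)$ in $L^{n/2}$, by
H\"older's inequality on $r_i\le t$. Inverting $P_i$ on $L^{n/2}$ and
absorbing the last term gives
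$\nm{v_i}_{L^2_1}\le C\nm{v_i}_{L^{n/2}_2}\le Ct^2$. In (b) we have
$Q_2=0$, so inverting on $L^q$ gives $|u_2|\le Ct^2$.

\smallskip
{\it Uncrushed summands.} Here $Z_i=U_i^0+O'(t^3)=1+O'(\theta_i+t^3)$, and
$U_i=U_i^0+v_i+\chi_i\theta_iv_j$. Therefore
\[
\phi=v_i+O'\bigl(t^{2/3}\theta_i+t^3\bigr)\quad\text{on }N_i.
\]
In particular $\phi=O'(t^{2/3})$, so $U_i>0$. As
$\nm{\theta_i/r_i}_{L^2(N_i)}\le C\ep^{1/2}\le Ct^{3/2}$, we also get
$\nm\phi_{L^2_1(N_i)}\le Ct^2$.

\smallskip
{\it The crushed summand in} (b). On $N_2$ we have
$|U_2|\le C(\theta_2+t^2)$ and $Z_2\le C\theta_2$. Hence
\begin{equation}\label{vol}
\int_{N_2}\bigl(|U_2|^p+Z_2^p\bigr)\d V_{g_2}\le C(\ep^n+t^{2p})\le Ct^4.
\end{equation}
For positivity we argue as in \cite[Prop.~3.4]{J}, but on the fixed
manifold $M_2$. The function $y=\min(U_2,0)$ vanishes near
$\partial N_2$, and we extend it by zero. Testing
$L_2U_2=\nu|U_2|^{p-1}$ against $y$ and using the Sobolev inequality of
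$M_2$ gives $\nm y_{L^p}^2\le C\nm y_{L^p}^p$. By \eqref{vol} this forces
$y=0$ for small $t$. Then $U_2>0$ by the strong maximum principle.

Finally, $g_t$ is scalar-flat on $N_2$, so
$a\De\phi=\nu(1+\phi)^{p-1}$ there. Multiplying by $\phi$ and
integrating, with all quantities taken using $g_t$, gives
\[
\nm\phi_{L^2_1(N_2)}^2\le C\int_{N_2}\bigl((1+\phi)^p+1\bigr)\d V
+\int_{\partial N_2}|\phi|\,|\d\phi|\,\d A.
\]
The first integral is the one in \eqref{vol}. The second is at most
$Ct^{4/3}\ep^{n-2}\le Ct^4$, because $\phi=O'(t^{2/3})$ on
$\partial N_2=\partial N_1$. This completes the proof.
\end{proof}

\end{document}
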